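# Parabolic $K$ polynomials in type $E_8$ and a counterexample to Broer's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polynomials $K$ of Shimozono and Zabrocki belong to a family defined for every root system, the parabolic $q$-analogues of branching multiplicities. These are Euler characteristics of vector bundles on the cotangent bundle of a partial flag variety. Broer's conjecture asserts that for dominant weights these bundles have no higher cohomology. We show that the conjecture is false. It fails for six parabolic subgroups of $E_8$, already at a fundamental weight. For one of them, with Levi factor of type $A_4+A_2$, we compute all the higher cohomology when one coordinate of the weight is large, and we obtain a corrected formula for the graded character of the sections.

## 1. Introduction

### 1.1. Parabolic $K$ polynomials

Let $G$ be a complex reductive group with root system $\Phi$ and Weyl group $W$. Let $P$ be a standard parabolic subgroup with Levi factor $L$. For dominant weights $\nu$ and $\lambda$ put

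$$K^P_{\nu\lambda}(q)=\sum_{w\in W}\varepsilon(w)\prod_{\alpha\in\Phi^+\setminus\Phi_L}\frac1{1-qe^\alpha}\ \Big|_{e^{w(\nu+\rho)-(\lambda+\rho)}}. \tag{1.1}$$

At $q=1$ this is the multiplicity $[V(\nu):V_L(\lambda)]$ of an irreducible $L$-module in an irreducible $G$-module. For a Borel subgroup it is Lusztig's $q$-analogue of weight multiplicity. For $GL_n$ it is a generalized Kostka polynomial [SW].

Shimozono and Zabrocki [SZ] used creation operators to extend the generalized Kostka polynomials to types $B$, $C$ and $D$, and conjectured that $X=M=K$. The equalities $X=K$ and $M=K$ were proved in [LOS] and [OS]. Along the way the polynomials of [SZ] were identified, up to normalization, with stable cases of (1.1) [LS, LOS].

### 1.2. Broer's conjecture

Let $\mathcal V_\lambda$ be the vector bundle on $T^*(G/P)$ with fiber $V_L(\lambda)$. Its cohomology is graded by the degree $d$ along the cotangent fibers. Write $H^i_d(P,\lambda)$ for the graded pieces and $H^i(P,\lambda)$ for their sum. Then

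$$\sum_{i,d}(-1)^iq^d\,\mathrm{ch}\,H^i_d(P,\lambda)=\sum_\nu K^P_{\nu\lambda}(q)\,\mathrm{ch}\,V(\nu). \tag{1.2}$$

The expected explanation for the positivity of $K$ polynomials is the following statement, which goes back to [B2, B3]; see also [SW, H].

> **Broer's conjecture.** If $\lambda$ is dominant for $G$, then $H^i(P,\lambda)=0$ for all $i>0$.

Broer proved it for Borel subgroups [B1], and for every $P$ when $\mathcal V_\lambda$ is a line bundle [B2]. Hague [H] and Panyushev [P] proved further cases. For $GL_n$, the positivity of (1.1) is due to Blasiak, Morse and Pun [BMP], and the full conjecture follows from a theorem of Kato [K]; see [G]. To our knowledge no counterexample was known.

### 1.3. Results

Number the nodes of $E_8$ as Bourbaki does: $1,3,4,5,6,7,8$ form a chain and $2$ is attached to $4$. Let $P_J$ be the parabolic whose Levi factor has simple roots $\{\alpha_j\mid j\in J\}$. We consider two families of sets $J$:

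$$\text{(I)}\quad \{1,3,4,5\}\subset J\subset\{1,3,4,5,7,8\},\qquad\quad \text{(II)}\quad \{3,4,5,6\}\subset J\subset\{3,4,5,6,8\}.$$

**Theorem 1.** *Let $G$ be of type $E_8$ and let $J$ be one of these six sets. For all $b\ge1$ and $c\ge0$,*

$$H^1(P_J,\ b\omega_3+c\omega_5)\ne0.$$

*In particular, Broer's conjecture is false.*

For the largest of these parabolics we can say exactly what goes wrong. Let $Q$ be the maximal parabolic omitting the node $5$, and put $\gamma=\omega_5-\omega_3$.

**Theorem 2.** *Let $P=P_{\{1,3,4,5,7,8\}}$. Fix a dominant weight $\lambda_0$, and let $\lambda=\lambda_0+c\omega_5$ with $c$ sufficiently large.*

1. *$H^i(P,\lambda)=0$ for $i\ge2$.*
2. *$H^1(P,\lambda)\neq0$ if and only if*
$$\lambda\in\omega_3+\mathbb Z_{\ge0}\,\omega_1+\mathbb Z_{\ge0}\,\omega_3+\mathbb Z_{\ge0}\,\omega_5. \tag{1.3}$$
3. *If (1.3) holds, then $H^1_d(P,\lambda)\cong H^0_{d-4}(Q,\lambda+\gamma)$ as $G$-modules for all $d$. In particular, $H^1_4(P,\lambda)\cong V(\lambda+\gamma)$.*

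These theorems concern cohomology. They do not produce a negative coefficient in (1.1), and we do not settle whether one exists in finite type; see Section 6.2.

### 1.4. Method

The nonzero classes come from a family of plane cubic curves. This family lives on one of the varieties that De Concini, Lusztig and Procesi [DLP] attached to the nilpotent orbit $E_8(a_7)$. We pass from $T^*(G/P)$ to that variety by a Slodowy slice and the weight argument of Teleman's quantization theorem [T]. We compute the cohomology by a Koszul complex and Bott's theorem, as in Weyman's geometric technique [W]. The proof of Theorem 2 needs neither the slice nor the weight argument, so it gives a second disproof of the conjecture.

### 1.5. Outline of Paper

Section 2 fixes notation. Section 3 gives a necessary condition for Broer's conjecture that is valid for every group. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 contains consequences and a discussion of positivity.

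## 2. Root systems and cohomology

Fix a maximal torus and the Borel subgroup $B$ whose roots are the *negative* roots. All parabolics contain $B$. For a $B$-module $N$, write $H^i(G/B,N)$ for the cohomology of the associated bundle. A weight $\lambda$ also denotes a one-dimensional $B$-module, and $\mathcal L_\lambda$ is its line bundle. Thus $H^0(G/B,\lambda)=V(\lambda)$ for $\lambda$ dominant.

Let $\mathfrak n_P$ be the nilradical of the Lie algebra of $P$, so that $T^*(G/P)=G\times^P\mathfrak n_P$. Put

$$X_P=G\times^B\mathfrak n_P=\{(gB,x)\in G/B\times\mathfrak g\mid x\in \mathrm{Ad}(g)\mathfrak n_P\}.$$

This is a smooth variety, projective over $\mathfrak g$. It is a bundle over $T^*(G/P)$ with fiber $P/B$. The Borel–Weil theorem on the fibers gives

$$H^i(P,\lambda)=H^i(X_P,\mathcal L_\lambda),\qquad H^i_d(P,\lambda)=H^i(G/B,\ S^d\mathfrak n_P^*\otimes\lambda). \tag{2.1}$$

We use Bott's theorem [Bo] for a standard Levi subgroup $M$, with Borel subgroup $B_M=B\cap M$. If $\mu+\rho_M$ is singular, then $H^*(M/B_M,\mu)=0$. Otherwise choose $w\in W_M$ with $w(\mu+\rho_M)$ dominant for $M$. Then the only cohomology is $V_M(w(\mu+\rho_M)-\rho_M)$, in degree $\ell(w)$.

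Suppose that $N$ is a module for a parabolic of $M$ with Levi factor $L'$, and that the unipotent radical acts trivially. For $\lambda$ dominant, the Borel–Weil theorem for $L'$ gives

$$H^i(M/B_M,\ N\otimes\lambda)=\bigoplus_\mu H^i(M/B_M,\mu), \tag{2.2}$$

where $\mu$ runs, with multiplicity, over the highest weights of the $L'$-module $N\otimes V_{L'}(\lambda)$.

## 3. Reduction to a fixed point variety

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g$ with $h$ in the Cartan subalgebra and $-h$ dominant. Let $M$ be the centralizer of $h$. Define the Hessenberg variety

$$F=\{mB_M\in M/B_M\mid e\in\mathrm{Ad}(m)\mathfrak n_P\}.$$

**Proposition 3.** *Let $\lambda$ be dominant. If $H^i(F,\mathcal L_\lambda)\neq0$, then $H^i(P,\lambda)\ne0$.*

*Proof.* Let $S=e+\mathfrak g^f$ be the Slodowy slice and let $Y=X_P\times_{\mathfrak g}S$. The action map $G\times S\to\mathfrak g$ is smooth [Sl], and its fiber product with $X_P$ is $G\times Y$. Hence $Y$ is smooth, and flat base change gives

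$$H^i(X_P,\mathcal L_\lambda)\otimes_{\mathbb C[\mathfrak g]}\mathbb C[G\times S]\cong\mathbb C[G]\otimes H^i(Y,\mathcal L_\lambda).$$

It therefore suffices to show that $H^i(Y,\mathcal L_\lambda)\ne0$.

Let $\tau$ be the cocharacter with derivative $-h$. Let $\mathbb C^*$ act on $Y$ by

$$t\cdot(gB,x)=(\tau(t)gB,\ t^2\mathrm{Ad}(\tau(t))x),$$

and on $\mathcal L_\lambda$ through $\tau$. This action contracts $S$ to $e$ as $t\to0$. Since $Y$ is projective over $S$, every point of $Y$ has a limit.

Thus $Y$ has a Białynicki-Birula decomposition into smooth cells $Z$ [BB]. Each cell is an affine bundle over a component $Z_0$ of the fixed locus. Along $Z_0$, the weights on the fibers of $Z\to Z_0$ are positive, and the weights on the normal bundle $N$ of $Z$ are negative. The cells can be ordered so that the union of each initial segment is closed.

Put $n=\langle\lambda,\tau\rangle$. The fixed locus of $\tau$ in $G/B$ is the union of the orbits $MwB/B$, and the weight of $\mathcal L_\lambda$ on such an orbit is $\langle w\lambda,\tau\rangle$. Both $\lambda$ and $\tau$ are dominant, so this weight is at most $n$.

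Let $Z$ be a cell of positive codimension. The sheaf of local cohomology of $\mathcal L_\lambda$ along $Z$ is filtered by the bundles

$$\mathcal L_\lambda|_Z\otimes S^kN\otimes\det N,\qquad k\ge0.$$

Functions on the fibers of $Z\to Z_0$ have nonpositive weights, and $\det N$ has negative weight. So all the local cohomology groups along $Z$ have weights strictly less than $n$. Removing these cells in order, we find that restriction to the disjoint union of the open cells is an isomorphism on the weight $n$ part of the cohomology of $\mathcal L_\lambda$.

Because $\tau$ is dominant, the points of $G/B$ with limit in $M/B_M$ form an open set. Its preimage $Y^\circ$ in $Y$ consists of the points with limit in $F\times\{e\}$. Hence $Y^\circ$ is a union of open cells, and is an affine bundle over $F$ with positive weights. The weight of $\mathcal L_\lambda$ on $F$ is exactly $n$. So the weight $n$ part of $H^i(Y^\circ,\mathcal L_\lambda)$ is $H^i(F,\mathcal L_\lambda)$, and this is a direct summand of $H^i(Y,\mathcal L_\lambda)$. ∎

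## 4. A grading of $E_8$

### 4.1. Coordinates

From now on $G$ has type $E_8$. Let $\mathfrak g_k$ be the part of $\mathfrak g$ on which the coefficient of $\alpha_5$ is $-k$. Then $\mathfrak g_0$ is the Lie algebra of the Levi factor $M$ of $Q$, which has type $A_3+A_4$, and $\mathfrak n_Q=\bigoplus_{k\ge1}\mathfrak g_k$. We have

$$\mathfrak g_1^*=A\otimes\Lambda^2V,\qquad \dim A=4,\quad\dim V=5.$$

Denote the weights of $A$ by $a_1,\dots,a_4$ and those of $V$ by $v_1,\dots,v_5$, so that

$$\alpha_8=a_1-a_2,\quad\alpha_7=a_2-a_3,\quad\alpha_6=a_3-a_4,\qquad \alpha_5=a_4+v_4+v_5,$$
$$\alpha_1=v_1-v_2,\quad\alpha_3=v_2-v_3,\quad\alpha_4=v_3-v_4,\quad\alpha_2=v_4-v_5.$$

Write $(x_1,\dots,x_4;\,y_1,\dots,y_5)$ for $\sum x_ia_i+\sum y_jv_j$. The Cartan matrix gives

$$\gamma=\alpha_1+2\alpha_2+2\alpha_3+4\alpha_4+4\alpha_5+3\alpha_6+2\alpha_7+\alpha_8=(1,1,1,1;\,1,1,2,2,2). \tag{4.1}$$

Up to a $W_M$-invariant summand, $\omega_1=v_1$, $\omega_3=v_1+v_2$ and $\omega_5=0$. Such a summand of $\lambda$ passes unchanged through Bott's theorem, and we suppress it.

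Bott's theorem for $M$ now reads as follows. Add $(3,2,1,0;\,4,3,2,1,0)$ to the weight. If either string has a repeated entry, there is no cohomology. Otherwise the degree is the number of *inversions*, that is, of pairs in the same string whose earlier entry is the smaller.

### 4.2. The Koszul complex

Let $P=P_J$ with $J$ in family (I) or (II). Put $U=\mathfrak n_P\cap\mathfrak g_1$ and $E=(\mathfrak g_1/U)^*$. The weights of $E$ are the roots of $L$ in which $\alpha_5$ has coefficient $1$.

Let $A_i\subset A$ and $V_i\subset V$ be the $B_M$-stable subspaces of dimension $i$. They are spanned by the last $i$ weight vectors. Then

$$E=\begin{cases}A_1\otimes V_1\otimes (V/V_1)&\text{in family (I)},\\ A_2\otimes V_1\otimes (V_4/V_1)&\text{in family (II)}.\end{cases} \tag{4.2}$$

**Lemma 4.** *Let $\lambda=b\omega_3+c\omega_5$ with $b\ge1$ and $c\geq0$. In both families the groups $H^i(M/B_M,\Lambda^jE\otimes\lambda)$ vanish, except that*

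$$H^0(M/B_M,\lambda)=V_M(\lambda),\qquad H^5(M/B_M,\Lambda^4E\otimes\lambda)=V_M(\lambda+\gamma).$$

*Proof.* The case $j=0$ is the Borel–Weil theorem. For $j>0$ we apply (2.2). The module $E$ depends only on the family, so we may take $J$ minimal and $L'=L\cap M$.

*Family (I).* Here $j\le4$. The first string of every constituent is $(0,0,0,j)$, which becomes $(3,2,1,j)$ after the shift. This has a repeated entry for $j=1,2,3$.

For $j=4$ the module $\Lambda^4E$ is one-dimensional, so there is a single constituent $(0,0,0,4;\,b+1,b+1,1,1,4)$. After the shift it is

$$(3,2,1,4;\ b+5,\,b+4,\,3,\,2,\,4).$$

Since $b\ge1$, neither string has a repeated entry. There are $3+2=5$ inversions. Sorting and removing the shift gives $(1,1,1,1;\,b+1,b+1,2,2,2)$, which is $\lambda+\gamma$ by (4.1).

*Family (II).* By the Cauchy formula,

$$\Lambda^jE=\bigoplus_{|\kappa|=j}S_\kappa A_2\otimes V_1^{\otimes j}\otimes S_{\kappa^t}(V_4/V_1),$$

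where $\kappa$ has at most two rows and three columns. The shifted first string is $(3,2,\kappa_1+1,\kappa_2)$. For $\kappa\neq\varnothing$ it has a repeated entry unless $\kappa=(3)$ or $\kappa=(3,1)$. In these two cases it has two inversions.

The module $V_{L'}(\lambda)$ is $(V/V_4)^{\otimes b}\otimes S^b(V_4/V_1)$. By the Pieri rule the second strings are as follows.

| $\kappa$ | second string | after the shift |
|---|---|---|
| $(3)$ | $(b,b+1,1,1,3)$ | $(b+4,b+4,3,2,3)$ |
| $(3,1)$ | $(b,b+1,2,1,4)$ | $(b+4,b+4,4,2,4)$ |
| $(3,1)$ | $(b,b+2,1,1,4)$ | $(b+4,b+5,3,2,4)$ |

The first two rows have repeated entries. The third has three inversions, so it contributes in degree $2+3=5$, with $j=4$. Sorting again gives $(1,1,1,1;\,b+1,b+1,2,2,2)$. ∎

### 4.3. Proof of Theorem 1

The group $M$ has a dense orbit on $\mathfrak g_1$ [V]. Choose $e$ in it. Since $\dim\mathfrak g_0=\dim\mathfrak g_1=40$, the map $\mathrm{ad}\,e:\mathfrak g_0\to\mathfrak g_1$ is bijective. By duality under the Killing form, so is $\mathrm{ad}\,e:\mathfrak g_{-1}\to\mathfrak g_0$.

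Let $h$ be the element acting on $\mathfrak g_k$ by $2k$. Then $h=[e,f]$ for some $f\in\mathfrak g_{-1}$. So $(e,h,f)$ is a triple as in Section 3, and $M$ is the centralizer of $h$. The orbit of $e$ is $E_8(a_7)$.

The variety $F$ is the set of $mB_M$ with $e\in\mathrm{Ad}(m)U$. Equivalently, it is the zero locus of the section defined by $e$ of the bundle with fiber $E^*=\mathfrak g_1/U$. The sections coming from $\mathfrak g_1$ generate this bundle, and $e$ lies in the dense orbit. Hence the zero scheme is smooth of codimension $\dim E$, and the Koszul complex of the section resolves $\mathcal O_F$. This gives a spectral sequence

$$E_1^{-j,i}=H^i(M/B_M,\Lambda^jE\otimes\lambda)\ \Longrightarrow\ H^{i-j}(F,\mathcal L_\lambda).$$

By Lemma 4, only $E_1^{0,0}$ and $E_1^{-4,5}$ are nonzero. A differential raises both the first index and the total degree, so none joins these two terms. Therefore

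$$H^1(F,\mathcal L_\lambda)\cong V_M(\lambda+\gamma)\neq0,$$

and Proposition 3 gives $H^1(P,\lambda)\ne0$. ∎

**Remark 5.** The computation has a simple geometric meaning. The element $e$ is a four-dimensional linear system of alternating forms on $V$, parametrized by $A$. In family (I), a point of $F$ is a pair of flags such that $V_1$ lies in the kernel of the form $A_1$. The lines $V_1$ that occur sweep out the Segre cubic threefold in $\mathbb P(V)$.

The weight $\omega_3$ defines the map from $F$ to the Grassmannian that remembers $V_3$. Its general fiber is a bundle of rational varieties over the plane section of the Segre cubic by $\mathbb P(V_3)$. That section is a curve of genus one, and its $H^1(\mathcal O)$ is the class found above.

## 5. The Levi factor $A_4+A_2$

In this section $P=P_{\{1,3,4,5,7,8\}}$, and $\lambda$ is an arbitrary dominant weight. In the coordinates of Section 4.1,

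$$\lambda=(x_1,x_2,x_3,0;\ y_1,y_2,y_3,y_4,0)$$

for partitions $x$ and $y$. Condition (1.3) says that $x=\varnothing$, $y_3=y_4=0$ and $y_2\ge1$.

Put $P_1=P\cap Q$ and $\mathfrak u=\mathfrak n_P\cap\mathfrak g_0$. As $B_M$-modules,

$$\mathfrak n_{P_1}=\mathfrak u\oplus\mathfrak n_Q,\qquad \mathfrak u^*=(A/A_1)\otimes A_1^*\ \oplus\ (V/V_1)\otimes V_1^*.$$

**Lemma 6.** *Suppose $H^i(M/B_M,\ S^m\mathfrak u^*\otimes\Lambda^jE\otimes\lambda)\ne0$ with $i>j$. Then $(i,j,m)=(5,4,0)$ and $\lambda$ satisfies (1.3). Conversely, if (1.3) holds, then this group is $V_M(\lambda+\gamma)$ for $(i,j,m)=(5,4,0)$.*

*Proof.* Apply (2.2) with $L'=L\cap M$. The constituents have the form

$$(\xi_1,\xi_2,\xi_3,\,j-k;\ \ \mu_1,\mu_2,\mu_3,\mu_4,\,j-l),\qquad k,l\ge0,\quad k+l=m.$$

Here $\xi$ is a partition containing $x$, and $\mu$ is a partition containing both $y$ and $(1^j)$. If $k=0$ then $\xi=x$. If $l=0$ and $j=4$ then $\mu=y+(1^4)$.

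After the shift, the entries of each string other than the last are positive and strictly decreasing. The last entry is unchanged. So every inversion involves a last entry, and for $j\geq1$ each string has at most $j-1$ inversions. For $j=0$ there are none.

- If $j\le2$, there are at most $j$ inversions in total.
- If $j=3$, then $\mu_3+2\ge3$. So the second string has at most one inversion, and the total is at most $3$.
- If $j=4$, then $\mu_4+1\ge2$. So the second string has at most two inversions, and the total exceeds $4$ only when the two strings have three and two inversions respectively.

In the last case, three inversions in the first string means that $k=0$ and $x=\varnothing$. Two inversions in the second string means that $l=0$ and $\mu_3=\mu_4=1$. The second string then has no repeated entry exactly when $\mu_2\ge2$. Together these conditions say that $m=0$ and that (1.3) holds. Sorting gives $(1,1,1,1;\,y_1+1,y_2+1,2,2,2)=\lambda+\gamma$. ∎

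**Proposition 7.** *The groups $H^i(Q/B,\ S^d\mathfrak n_P^*\otimes\lambda)$ vanish for $i\ge2$. They vanish for $i=1$ unless (1.3) holds. If it holds, there is an isomorphism of $Q$-modules*

$$H^1(Q/B,\ S^d\mathfrak n_P^*\otimes\lambda)\cong S^{d-4}\mathfrak n_Q^*\otimes V_M(\lambda+\gamma).$$

*Proof.* The exact sequence of $B$-modules $0\to E\to\mathfrak n_{P_1}^*\to\mathfrak n_P^*\to0$ gives a Koszul resolution of $S^d\mathfrak n_P^*\otimes\lambda$ with terms

$$C_j=S^{d-j}\mathfrak n_{P_1}^*\otimes\Lambda^jE\otimes\lambda,\qquad 0\le j\le4.$$

We have $Q/B=M/B_M$. As a $B_M$-module, $S\mathfrak n_{P_1}^*=S\mathfrak u^*\otimes S\mathfrak n_Q^*$, and the second factor is an $M$-module. By Lemma 6, the only group $H^i(Q/B,C_j)$ with $i>j$ that can be nonzero is $H^5(Q/B,C_4)$, and it vanishes unless (1.3) holds.

In the hypercohomology spectral sequence this group lies in the leftmost column, so it receives no differential. It emits none, because all terms of total degree $2$ vanish. Hence the higher cohomology of $S^d\mathfrak n_P^*\otimes\lambda$ is concentrated in degree $1$, where it equals $H^5(Q/B,C_4)$.

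To find the $Q$-module structure, use the $B$-equivariant restriction map

$$C_4\longrightarrow S^{d-4}\mathfrak n_Q^*\otimes\Lambda^4E\otimes\lambda.$$

It is surjective, and its kernel consists of the summands with $m>0$. By Lemma 6 the kernel has no cohomology in degrees $5$ and $6$, so the map is an isomorphism on $H^5$. Finally, $S^{d-4}\mathfrak n_Q^*$ is a $Q$-module and so factors out of the cohomology. What remains is $V_M(\lambda+\gamma)$. ∎

*Proof of Theorem 2.* The map $\pi:X_P\to G/Q\times\mathfrak g$ is projective, so the sheaves $R^i\pi_*\mathcal L_{\lambda_0}$ are coherent. The bundle $\mathcal L_{\omega_5}$ is pulled back from an ample bundle on $G/Q$, and $\mathfrak g$ is affine.

By Serre's theorem, for $c$ large the finitely many nonzero sheaves $R^i\pi_*\mathcal L_\lambda$ have no higher cohomology. The Leray spectral sequence then gives, for all $i$ and $d$,

$$H^i_d(P,\lambda)=H^0\big(G/Q,\ H^i(Q/B,\ S^d\mathfrak n_P^*\otimes\lambda)\big).$$

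All three assertions now follow from Proposition 7. For the nonvanishing, note that under (1.3) the weight $\lambda+\gamma$ is dominant, so $H^0_0(Q,\lambda+\gamma)=V(\lambda+\gamma)$. ∎

## 6. Consequences and positivity

### 6.1. Sections and singularities

For a Borel subgroup, $K^B_{\nu\lambda}(q)$ is the Poincaré polynomial of a filtration on a weight space [Br]. Hague [H] extended this to branching spaces under a vanishing hypothesis. In our examples the space of sections is too large to come from a filtration on the branching space.

**Corollary 8.** *Let $P$ and $\lambda$ be as in Theorem 2, with $\lambda$ satisfying (1.3) and $c$ sufficiently large. The graded multiplicity of $V(\nu)$ in $H^0(P,\lambda)$ is*

$$K^P_{\nu\lambda}(q)+q^4K^Q_{\nu,\lambda+\gamma}(q).$$

*Its value at $q=1$ exceeds the branching multiplicity $[V(\nu):V_L(\lambda)]$ by $[V(\nu):V_M(\lambda+\gamma)]$.*

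*Proof.* For $c$ large, Serre's theorem gives $H^i(Q,\lambda+\gamma)=0$ for $i>0$. Now combine Theorem 2 with (1.2) for $P$ and for $Q$. ∎

**Corollary 9.** *Let $P$ be one of the six parabolics of Theorem 1, and let $R$ be the maximal parabolic omitting the node $3$. The map*

$$p:G\times^{P\cap R}\mathfrak n_P\longrightarrow G/R\times\mathfrak g$$

*is generically finite onto its image, and the normal variety in its Stein factorization does not have rational singularities.*

*Proof.* A fiber of $p$ embeds in a fiber of $T^*(G/P)\to\mathfrak g$, and the latter map is finite over the Richardson orbit. So $p$ is generically finite, and its smooth source is a resolution of the Stein factorization.

If $R^1p_*\mathcal O$ were zero, Serre's theorem would give $H^1(P,b\omega_3)=0$ for large $b$. This contradicts Theorem 1. ∎

### 6.2. Positivity

The class that we have found need not be visible in the Euler characteristic. The following computation is not used in any proof.

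**Example 10.** Take $P=P_{\{1,3,4,5,7,8\}}$, $\lambda=\omega_3+c\omega_5$ and $\nu=(c+1)\omega_5$ with $c$ large. Expand (1.1) over the Levi subgroup of type $A_7$, using the Littlewood–Richardson rule. Only two cosets of its Weyl group contribute, those of $1$ and $s_2$, and

$$\begin{aligned}K^P_{\nu\lambda}(q)&=(q+2q^2+6q^3+5q^4+4q^5)-(q^2+2q^3+2q^4)\\&=q+q^2+4q^3+3q^4+4q^5.\end{aligned}$$

By Corollary 8, the graded multiplicity in $H^0$ is $q+q^2+4q^3+4q^4+4q^5$. So the coefficient $3$ is $4-1$: the class in $H^1$ cancels against a section.

For affine root systems the cancellation can fail, so positivity is not a formal consequence of (1.1).

**Example 11.** Read (1.1) for type $D_3^{(2)}$, with roots counted according to their multiplicities. Let $\alpha_1$ be the long simple root, and let $L$ have the single positive root $\alpha_1$. The positive roots that are at most $\delta=\alpha_0+\alpha_1+\alpha_2$ are

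$$\alpha_0,\quad\alpha_1,\quad\alpha_2,\quad\alpha_0+\alpha_1,\quad\alpha_1+\alpha_2,\quad\delta,$$

each with multiplicity one. For $\lambda=\Lambda_1$ and $\nu=\Lambda_1+\delta$, only $w=1,s_0,s_2$ contribute, and

$$K^P_{\nu\lambda}(q)=(q+2q^2)-q-q=2q^2-q.$$

Two questions remain open here. We have not shown that the six parabolics of Theorem 1 are the only ones for which vanishing fails. Nor have we decided whether $K^P_{\nu\lambda}(q)$ has nonnegative coefficients for all dominant $\lambda$ in every finite type. If it does, Theorem 1 shows that in type $E_8$ the reason cannot be the vanishing of higher cohomology on $T^*(G/P)$.
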